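\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\qbinom}[2]{\genfrac[]{0pt}0{#1}{#2}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bn}{\mathbf N}
\newcommand{\br}{\mathbf R}
\newcommand{\bu}{\mathbf U}
\newcommand{\bz}{\mathbf Z}
\newcommand{\ch}{\operatorname{ch}_{\mathrm{gr}}}
\newcommand{\gr}{\operatorname{gr}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Existence of Demazure Flags for $\mathfrak{sl}_2[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chari, Schneider, Shereen and Wand proved that the $\mathfrak{sl}_2[t]$-module $V(\xi)$ attached to a partition $\xi$ has a Demazure flag of level $m$ exactly when $m\ge\xi_1$, and they computed the level two multiplicities of the local Weyl modules. We give a short proof of this theorem, starting from the defining relations. The original argument rests on an exact sequence for arbitrary partitions. We need, and prove, only the case of a Demazure module, where the key relation is a single coefficient of a generating series. All other partitions are reached by a shift of indices which transports an entire flag, and a dimension count completes the proof.
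\end{abstract}

\section{Introduction}

The current algebra $\mathfrak{sl}_2[t]$ acts on a family of finite-dimensional graded modules $V(\xi)$ indexed by partitions. This family contains the local Weyl modules and the $\mathfrak{sl}_2$-stable Demazure modules of every level. A filtration whose layers are Demazure modules of one fixed level is called a Demazure flag. The main theorem of Chari, Schneider, Shereen and Wand \cite[Theorem~3.3]{CSSW} determines the levels for which $V(\xi)$ has such a flag, and gives the level two multiplicities of a local Weyl module in closed form.

Flags of this kind were obtained by Joseph \cite{Jo} from canonical bases, and Naoi \cite{N1} used them to study Weyl modules in non-simply laced type. The proof in \cite{CSSW} is more elementary, but its main step is imported. It is a short exact sequence
\begin{equation}\label{general}
0\to V(\xi^-)\to V(\xi)\to V(\xi^+)\to 0
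\end{equation}
(up to a grade shift) for an arbitrary partition $\xi$, proved by Chari and Venkatesh \cite[Section~6]{CV} and going back to B.~Feigin and E.~Feigin (see \cite{FF2}). To establish it one finds a generator of the kernel and verifies on it all the relations of $V(\xi^-)$. The paper \cite{CSSW} then runs one induction to construct the flags and a second one to compare the multiplicities of $V(\xi)$ and $V(\xi_2,\xi_3,\dots)$. For the necessity of the condition $m\ge\xi_1$ it appeals to highest weight modules of the affine algebra. Recent work on these multiplicities \cite{B} still starts from \eqref{general}.

Our proof bypasses the general sequence \eqref{general}. The substitution $y\otimes t^k\mapsto y\otimes t^{k+1}$ turns the relations of a level $m$ Demazure module into the relations of another one. It therefore carries a level $\xi_1$ flag of $V(\xi_2,\xi_3,\dots)$ to $V(\xi)$ all at once. What remains is to raise the level of a Demazure module. In that case the kernel in \eqref{general} is again a Demazure module, and only one of its relations is not evident. Both steps are needed only as upper bounds, because a dimension count forces equality. The comparison of multiplicities is then a by-product, and the affine algebra never appears. We assume only the Poincar\'e--Birkhoff--Witt (PBW) theorem, the representation theory of $\mathfrak{sl}_2$ and standard identities for Gaussian binomial coefficients.

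The individual tools are not new, although we prove each of them. The shift is due to Feigin and Loktev \cite[Section~2.1]{FL}, who used it to build fusion products by a Demazure functor; see also \cite{FF1,FF2} and \cite[Section~6]{CV}. That Demazure functors preserve flags is part of Joseph's theory (see \cite[Section~2]{N2}), but we need no exactness statement of this kind. Lemma~\ref{garland} is Garland's identity \cite{G}. Lemmas~\ref{degree} and~\ref{lower} are forms of results in \cite{FF1,CV}, and Proposition~\ref{dem} is the $\mathfrak{sl}_2$ case of \cite[Theorem~2]{CV}. Our contribution is to combine these tools in one induction in which no kernel is computed for a general partition.

Section~\ref{s2} fixes the notation. The theorem is stated and proved in Section~\ref{s3}. In Section~\ref{s4} we deduce the recursion behind the path formula of \cite[Section~4]{CSSW}.

\section{Local Weyl modules and Demazure modules}\label{s2}

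{\bf 2.1.}~We write $\bz_+$ and $\bn$ for the non-negative and the positive integers. Let $x,h,y$ be the standard basis of $\mathfrak{sl}_2$, and put $a_k=a\otimes t^k$ for $a\in\mathfrak{sl}_2$ and $k\in\bz_+$, so that
\[
[x_i,y_j]=h_{i+j},\qquad [h_i,x_j]=2x_{i+j},\qquad [h_i,y_j]=-2y_{i+j}.
\]
The enveloping algebra $\bu$ of $\mathfrak{sl}_2[t]$ is graded, with $a_k$ in grade $k$, and it contains the polynomial ring $\br=\bc[y_0,y_1,\dots]$. The operator $\tau_e$ raises all grades of a module by $e$. Weights are eigenvalues of $h_0$. We denote by $\ch$ the graded character, in which $q$ records the grade.

Call a vector $u$ \emph{primitive of weight $n$} if $x_ku=0$ and $h_ku=n\delta_{k,0}u$ for all $k\in\bz_+$. In that case $\bu u=\br u$. Applying $h_{j-k}$ to $y_ku$ shows that
\begin{equation}\label{tail}
y_ku=0\implies y_ju=0\quad\text{for all } j\ge k.
\end{equation}
Let $M(n)$ be the module generated by a primitive vector $w$ of weight $n$ and grade zero, with no other relations. It is free of rank one over $\br$. The generator of a quotient of $M(n)$ is also written $w$.

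\medskip\noindent
{\bf 2.2.}~For $n\in\bz_+$, the local Weyl module $W(n)$ is the quotient of $M(n)$ by the relation $y_0^{n+1}w=0$. Since $\br$ is commutative, $y_0^{n+1}$ kills all of $W(n)$. The representation theory of $\mathfrak{sl}_2$ then gives
\begin{equation}\label{integ}
y_0^{p+1}u=0\quad\text{if $u$ is primitive of weight $p\ge0$ in a subquotient of $W(n)$.}
\end{equation}
As in \cite{CSSW}, the Demazure module $D(m,n)$ of level $m\in\bn$ is the quotient of $W(n)$ by the relations
\begin{equation}\label{demrel}
y_k^{p}w=0,\qquad k\in\bz_+,\quad p>\max\{0,n-km\}.
\end{equation}
A \emph{flag of level $m$} of a graded module $V$ is a chain of graded submodules
\[
V=V_0\supset V_1\supset\dots\supset V_N=0,\qquad V_j/V_{j+1}\cong\tau_{e_j}D(m,n_j).
\]
We set $[V:D(m,n)]_q=\sum_{j:\,n_j=n}q^{e_j}$, which is zero for $n<0$. The highest weight of $D(m,n)$ is $n$ and has multiplicity one. So for fixed $m$ the characters $\ch D(m,n)$ are linearly independent over $\bz[q]$, and the multiplicities do not depend on the flag.

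\medskip\noindent
{\bf 2.3.}~Put $Y(z)=\sum_{k\ge0}y_kz^{k+1}$. For a power series $F(z)$, we write $\deg F\le d$ if the coefficient of $z^p$ vanishes for all $p>d$.

\begin{Lemma}\label{garland}
Let $u$ be primitive, $r\in\bn$ and $s\in\bz_+$. The coefficient of $z^{r+s}$ in $Y(z)^ru$ is a non-zero multiple of $x_1^sy_0^{r+s}u$. In particular, $y_0^{n+1}u=0$ if and only if $\deg Y(z)^ru\le n$ for all $r\in\bn$.
\end{Lemma}

\begin{proof}
Let $y(z)=z^{-1}Y(z)$. The series $[x_1,y(z)]$ kills $u$, and $[[x_1,y(z)],y(z)]=-2y'(z)$ commutes with $y(z)$. Hence, for $p\ge2$,
\[
x_1y(z)^pu=-p(p-1)y(z)^{p-2}y'(z)u=-p\,\frac{d}{dz}\,y(z)^{p-1}u.
\]
Iterating gives $x_1^sy(z)^{r+s}u=(-1)^s\frac{(r+s)!}{r!}\frac{d^s}{dz^s}y(z)^ru$. Now set $z=0$.
\end{proof}

\section{The modules $V(\xi)$ and their flags}\label{s3}

{\bf 3.1.}~Let $\xi=(\xi_1\ge\xi_2\ge\cdots)$ be a partition. Parts equal to zero are ignored, and $m^k$ stands for $k$ parts equal to $m$. Put
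\[
|\xi|=\sum_j\xi_j,\qquad d_r(\xi)=\sum_j\min\{r,\xi_j\},\qquad \pi(\xi)=\prod_j(\xi_j+1),\qquad \bar\xi=(\xi_2,\xi_3,\dots).
\]
Let $E(\xi)\subset M(|\xi|)$ be spanned by $y_0^{|\xi|+1}w$ and the vectors
\begin{equation}\label{cvrel}
x_1^sy_0^{r+s}w,\qquad r,s\in\bn,\quad r+s>rk+\sum_{j>k}\xi_j\ \text{ for some }k\in\bn.
\end{equation}
The module of \cite{CV,CSSW} is $V(\xi)=M(|\xi|)/\bu E(\xi)$. We denote its generator by $v_\xi$.

\begin{Lemma}\label{degree}
A primitive vector $u$ of weight $|\xi|$ satisfies the relations of $V(\xi)$ if and only if $\deg Y(z)^ru\le d_r(\xi)$ for all $r\in\bn$.
\end{Lemma}

\begin{proof}
As $\xi$ is decreasing, $d_r(\xi)$ is the minimum of $rk+\sum_{j>k}\xi_j$ over $k\in\bz_+$. By Lemma~\ref{garland}, the degree bounds for $k=0$ amount to $y_0^{|\xi|+1}u=0$, and those for $k\ge1$ amount to \eqref{cvrel}.
\end{proof}

In particular $V(1^n)=W(n)$, and $V(\varnothing)$ is the trivial module. The next lemma provides the shift.

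\begin{Lemma}\label{shift}
Let $m=\xi_1>0$. There is a linear map $\iota\colon V(\bar\xi)\to V(\xi)$ with $\iota(v_{\bar\xi})=v_\xi$ and
\[
y_{k+1}\iota=\iota y_k,\qquad x_k\iota=\iota x_{k+1},\qquad h_k\iota=\iota(h_k+m\delta_{k,0}),\qquad k\in\bz_+.
\]
\end{Lemma}

\begin{proof}
Let $\mathfrak p$ be the subalgebra spanned by $y_k$, $x_{k+1}$, $h_k$ for $k\in\bz_+$. Let these elements act on $V(\xi)$ as $y_{k+1}$, $x_k$, $h_k-m\delta_{k,0}$ respectively. This is an action of $\mathfrak p$, because $h_0$ occurs in no bracket of $\mathfrak p$. Put $n=|\bar\xi|$. By the PBW theorem, $M(n)$ is defined as a $\mathfrak p$-module by the relations $x_{k+1}w=0$ and $h_kw=n\delta_{k,0}w$. So there is a $\mathfrak p$-map $\iota\colon M(n)\to V(\xi)$ with $\iota(w)=v_\xi$. We must show that it kills $\bu E$, where $E=E(\bar\xi)$.

We have $\iota(Y(z)^rw)=(z^{-1}Y(z)-y_0)^rv_\xi$. By the binomial theorem and Lemma~\ref{degree}, this has degree at most
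\[
\max_{0\le i\le r}\big(d_i(\xi)-i\big)\le\max_{0\le i\le r}d_i(\bar\xi)=d_r(\bar\xi).
\]
By Lemma~\ref{garland}, the vectors spanning $E$ are multiples of coefficients of $z^p$ in $Y(z)^rw$ with $p>d_r(\bar\xi)$. Hence $\iota(E)=0$.

Next, $x_0E\subset E$. Indeed, $x_0$ kills $y_0^{n+1}w$, and it sends $x_1^sy_0^{r+s}w$ to a multiple of $x_1^sy_0^{r-1+s}w$. If $r>1$, the pair $(r-1,s)$ satisfies the inequality in \eqref{cvrel} with the same $k$. If $r=1$, the vector is zero, since it has weight $n$ and positive grade. Therefore $\bu E=\bu(\mathfrak p)\bc[x_0]E=\bu(\mathfrak p)E$, and $\iota$ kills this space.
\end{proof}

Applying the lemma repeatedly to the relation for $y_0$, we obtain
\begin{equation}\label{power}
y_k^pv_\xi=0\qquad\text{for }p>\sum_{j>k}\xi_j.
\end{equation}

\medskip\noindent
{\bf 3.2.}~We now locate the Demazure modules among the $V(\xi)$.

\begin{Lemma}\label{top}
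Let $k,s,n\in\bz_+$, and let $u$ be a primitive vector killed by $y_0^{n+1}$, $y_{k+1}$ and $y_k^{s+1}$. Then
\begin{equation}\label{bound}
\deg Y(z)^ru\le\min\big\{n,\ kr+\min\{r,s\}\big\},\qquad r\in\bn.
\end{equation}
If $k\ge1$ and $r\ge s$, the coefficient of $z^{kr+s}$ in $Y(z)^ru$ is $\binom rs y_{k-1}^{r-s}y_k^su$.
\end{Lemma}

\begin{proof}
The bound $n$ is Lemma~\ref{garland}. By \eqref{tail}, a monomial in $Y(z)^r$ which does not kill $u$ involves only $y_0,\dots,y_k$, and it contains $y_k$ some number $a\le\min\{r,s\}$ of times. Its degree in $z$ is at most $kr+a$, with equality only when all the other factors are $y_{k-1}$.
\end{proof}

If $n=km+s$ with $0\le s\le m$, put $\xi(m,n)=(m^k,s)$. This is the lexicographically largest partition of $n$ with parts at most $m$.

\begin{Proposition}\label{dem}
Let $n=km+s$ with $0\le s\le m$. Then $D(m,n)\cong V(\xi(m,n))$, and this module is the quotient of $W(n)$ by the two relations $y_{k+1}w=0$ and $y_k^{s+1}w=0$.
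\end{Proposition}

\begin{proof}
Call the last quotient $D'$. Its two relations occur in \eqref{demrel}. The relations \eqref{demrel} hold in $V(m^k,s)$ by \eqref{power}. The relations of $V(m^k,s)$ hold in $D'$ by Lemmas~\ref{degree} and~\ref{top}, since the right side of \eqref{bound} equals $d_r(m^k,s)$. So there are maps $D'\to D(m,n)\to V(m^k,s)\to D'$ preserving the generators, and they must be isomorphisms.
\end{proof}

\medskip\noindent
{\bf 3.3.}~We can now state \cite[Theorem~3.3]{CSSW}. The Gaussian binomial coefficient $\qbinom bp_q$ is zero unless $0\le p\le b$.

\begin{Theorem}\label{main}
Let $\xi$ be a partition, $m\in\bn$ and $n\in\bz_+$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] The module $V(\xi)$ has a flag of level $m$ if and only if $m\ge\xi_1$. In particular, $D(\ell,n)$ has a flag of level $m$ if and only if $m\ge\min\{\ell,n\}$.
\item[$(ii)$] The module $W(n)$ has a flag of level two. Only the modules $D(2,n-2p)$ with $0\le p\le n/2$ occur in it, and
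\[
[W(n):D(2,n-2p)]_q=q^{p\lceil n/2\rceil}\qbinom{\lfloor n/2\rfloor}{p}_q.
\]
\item[$(iii)$] We have
\[
\ch D(2,n)=\sum_{p=0}^{\lfloor n/2\rfloor}(-1)^pq^{p(\lceil n/2\rceil-(p-1)/2)}\qbinom{\lfloor n/2\rfloor}{p}_q\ch W(n-2p).
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{CSSW} the condition for $D(\ell,n)$ is written $m\ge\ell$, which presupposes $n\ge\ell$. For $n<\ell$ the module is irreducible and is a Demazure module of every level $m\ge n$.
\end{Remark}

The proof uses one lower bound and two upper bounds, given in the next three subsections.

\medskip\noindent
{\bf 3.4.}~The lower bound comes from the fusion product of \cite{FL}.

\begin{Lemma}\label{lower}
We have $\dim V(\xi)\ge\pi(\xi)$.
\end{Lemma}

\begin{proof}
Let $T$ be the tensor product of the irreducible $\mathfrak{sl}_2$-modules of dimensions $\xi_j+1$. Choose distinct scalars $c_j$, and let $a\otimes f$ act on the $j$th factor as $f(c_j)a$. Let $v$ be the product of the highest weight vectors, and let $\eta_j$ be the action of $y$ on the $j$th factor. Since $y_k=\sum_jc_j^k\eta_j$, the Vandermonde determinant shows that $T=\br v$. Let $T_e$ be the span of the vectors $gv$ with $g\in\bu$ of grade at most $e$. Then $\gr T=\bigoplus_eT_e/T_{e-1}$ is a graded module of dimension $\pi(\xi)$. It is generated by the class $\bar v$ of $v$, which is primitive of weight $|\xi|$ because $x_kv=0$ and $h_kv\in T_0$.

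On $T$ we have $Y(z)=\sum_jz(1-c_jz)^{-1}\eta_j$ and $\eta_j^{\xi_j+1}=0$. Therefore
\[
\prod_j(1-c_jz)^{\min\{r,\xi_j\}}\cdot Y(z)^rv
\]
is a polynomial of degree at most $d_r(\xi)$. So for $p>d_r(\xi)$ the coefficient of $z^p$ in $Y(z)^rv$ is a linear combination of lower coefficients, and it lies in $T_{p-r-1}$. This says that $\deg Y(z)^r\bar v\le d_r(\xi)$. By Lemma~\ref{degree}, $\gr T$ is a quotient of $V(\xi)$.
\end{proof}

\medskip\noindent
{\bf 3.5.}~The first upper bound transports a flag along the shift.

\begin{Proposition}\label{transport}
Let $m=\xi_1>0$, and suppose that $V(\bar\xi)$ has a flag $(V_j)$ with layers $\tau_{e_j}D(m,n_j)$. Then the submodules $V_j'=\bu\,\iota(V_j)$ filter $V(\xi)$, and $V_j'/V_{j+1}'$ is a quotient of
\[
\tau_{e_j+(|\bar\xi|-n_j)/2}\,D(m,n_j+m).
\]
\end{Proposition}

\begin{proof}
We have $V_0'=V(\xi)$ because $v_\xi\in\iota(V_0)$. Let $u_j\in V_j$, of weight $n_j$ and grade $e_j$, lift the generator of the $j$th layer. Since $V_j=\br u_j+V_{j+1}$, the class $u$ of $\iota(u_j)$ generates $V_j'/V_{j+1}'$. By Lemma~\ref{shift}, $u$ is primitive of weight $n_j+m$, and $y_{k+1}^pu=0$ for
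\[
p>\max\{0,n_j-km\}=\max\{0,(n_j+m)-(k+1)m\}.
\]
Together with \eqref{integ}, these are the relations of $D(m,n_j+m)$. Finally, $u_j$ is obtained from $v_{\bar\xi}$ by a homogeneous polynomial of degree $(|\bar\xi|-n_j)/2$ in the $y_k$, so $\iota$ raises its grade by this amount.
\end{proof}

\medskip\noindent
{\bf 3.6.}~The second upper bound will raise the level of a Demazure module.

\begin{Proposition}\label{cut}
Let $k\ge1$ and $1\le s\le m$, and put
\[
\xi=(m^k,s),\qquad \xi^-=(m^{k-1},m-s),\qquad \xi^+=(m+1,m^{k-1},s-1).
\]
Then $u=y_k^sv_\xi$ generates a quotient of $\tau_{ks}V(\xi^-)$, and $V(\xi)/\bu u$ is a quotient of $V(\xi^+)$.
\end{Proposition}

\begin{proof}
Put $n=km+s$. By \eqref{power}, $v_\xi$ is killed by $y_k^{s+1}$ and by all $y_j$ with $j>k$. Thus $y_ku=0$. The vectors $x_ju$ ($j\ge0$) and $h_ju$ ($j\ge1$) also vanish, since they lie in $\br y_{2k+j}v_\xi$ and $\br y_{k+j}v_\xi$ respectively. So $u$ is primitive of weight $n-2s=|\xi^-|$. By Lemma~\ref{top} with $r=m+1$, the vector $y_{k-1}^{m-s+1}u$ is a multiple of the coefficient of $z^{n+k}$ in $Y(z)^{m+1}v_\xi$. That series has degree at most $n$, so
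\[
y_{k-1}^{m-s+1}u=0.
\]
The first assertion now follows from \eqref{integ} and Proposition~\ref{dem}.

In $V(\xi)/\bu u$ the generator is killed by $y_k^s$. So \eqref{bound} holds with $s-1$ in place of $s$, and its right side is then $d_r(\xi^+)$. Lemma~\ref{degree} gives the second assertion.
\end{proof}

\medskip\noindent
{\bf 3.7.}~We prove the following statement for every partition $\xi$:
\begin{equation}\label{claim}
\dim V(\xi)=\pi(\xi),\ \text{ and $V(\xi)$ has a flag of every level $\ell\ge\xi_1$.}
\end{equation}
We use induction on $n=|\xi|$ and, for fixed $n$, downward induction in the lexicographic order. Put $m=\xi_1$.

If $\xi$ has at most one part, then $V(\xi)\cong D(\ell,n)$ for every level $\ell\ge n$, by Proposition~\ref{dem}. This module is spanned by the vectors $y_0^iv_\xi$ with $0\le i\le n$, so Lemma~\ref{lower} gives its dimension.

Suppose next that $\xi=(m^k,s)$ with $k\ge1$ and $1\le s\le m$. Both $\xi^-$ and $\xi^+$ precede $\xi$. By Lemma~\ref{lower} and Proposition~\ref{cut},
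\[
\pi(\xi)\le\dim V(\xi)\le\pi(\xi^-)+\pi(\xi^+)=(m+1)^{k-1}\big(m-s+1+(m+2)s\big)=\pi(\xi).
\]
So both quotient maps of that proposition are isomorphisms, and we have an exact sequence
\begin{equation}\label{ses}
0\to\tau_{ks}V(\xi^-)\to V(\xi)\to V(\xi^+)\to0,\qquad v_{\xi^-}\mapsto y_k^sv_\xi.
\end{equation}
Its outer terms have flags of every level $\ell\ge m+1$, and hence so does $V(\xi)$. For $\ell=m$ we have $V(\xi)\cong D(m,n)$.

In the remaining case $\xi\ne\xi(m,n)$. By induction, $V(\bar\xi)$ has a flag with layers $\tau_{e_j}D(m,n_j)$, where $n_j\le n-m$. The partitions $\xi(m,n_j)$ and $\xi(m,n_j+m)$ all precede $\xi$, so $\dim D(m,n_j+m)=(m+1)\dim D(m,n_j)$. By Lemma~\ref{lower} and Proposition~\ref{transport},
\begin{equation}\label{count}
\pi(\xi)\le\dim V(\xi)\le\sum_j\dim D(m,n_j+m)=(m+1)\dim V(\bar\xi)=\pi(\xi).
\end{equation}
So the filtration $(V_j')$ is a flag of level $m$. By induction, each of its layers has a flag of every level $\ell\ge m$, and hence so does $V(\xi)$. This proves \eqref{claim}.

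Now that \eqref{claim} is known, the count \eqref{count} is valid for every non-empty $\xi$. Reading off the layers in Proposition~\ref{transport}, we get
\begin{equation}\label{mult}
[V(\xi):D(m,r)]_q=q^{(|\xi|-r)/2}\,[V(\bar\xi):D(m,r-m)]_q,\qquad m=\xi_1.
\end{equation}

\medskip\noindent
{\bf 3.8.}~We turn to the converse in part (i). First note that
\begin{equation}\label{nonzero}
y_k^sw\ne0\ \text{ in }D(m,km+s),\qquad k\ge0,\quad 0\le s\le m.
\end{equation}
This is clear if $s=0$ or $k=0$, and otherwise it follows from \eqref{ses}.

Suppose that $V(\xi)$ has a flag of level $m<\xi_1$, and put $n=|\xi|$. The top layer is generated by the image of $v_\xi$, so it is $D(m,n)$. Hence in $D(m,n)$ we have
\[
\deg Y(z)^mw\le d_m(\xi)<n.
\]
Write $n=km+s$ with $k\ge1$ and $1\le s\le m$. By \eqref{ses}, the vector $y_k^sw$ generates a copy of $D(m,(k-1)m+(m-s))$. Applying \eqref{nonzero} to this copy gives $y_{k-1}^{m-s}y_k^sw\ne0$. By Lemma~\ref{top}, the coefficient of $z^n$ in $Y(z)^mw$ is therefore non-zero, a contradiction. The last assertion of (i) follows because $\xi(\ell,n)$ has largest part $\min\{\ell,n\}$.

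\medskip\noindent
{\bf 3.9.}~By part (i), $W(n)=V(1^n)$ has a flag of level two. Its weights lie in $n-2\bz_+$, so only the modules $D(2,n-2p)$ can occur. Let $c(n,p)=[W(n):D(2,n-2p)]_q$. Then $c(0,p)=c(1,p)=\delta_{p,0}$. For $n\ge2$, the sequence \eqref{ses} with $m=s=1$ is
\[
0\to\tau_{n-1}W(n-2)\to W(n)\to V(2,1^{n-2})\to0.
\]
Applying \eqref{mult} to the last term gives
\[
c(n,p)=q^{p}\,c(n-2,p)+q^{n-1}c(n-2,p-1).
\]
Put $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$. By induction on $n$ and the $q$-Pascal rule,
\[
c(n,p)=q^{pa}\left(\qbinom{b-1}{p}_q+q^{b-p}\qbinom{b-1}{p-1}_q\right)=q^{pa}\qbinom bp_q,
\]
which is part (ii).

Finally, substitute (ii) into the right side of (iii). For $0\le j\le b$, the coefficient of $\ch D(2,n-2j)$ is
\begin{align*}
\sum_{p=0}^j(-1)^pq^{pa-\binom p2+(j-p)(a-p)}\qbinom bp_q\qbinom{b-p}{j-p}_q
&=q^{ja}\qbinom bj_q\sum_{p=0}^j(-1)^pq^{\binom p2+p(1-j)}\qbinom jp_q\\
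&=q^{ja}\qbinom bj_q\prod_{i=0}^{j-1}\big(1-q^{i+1-j}\big),
\end{align*}
by the $q$-binomial theorem. This equals $\delta_{j,0}$, and the proof of Theorem~\ref{main} is complete.\hfill$\square$

\section{A recursion for the multiplicities}\label{s4}

This section is not needed for Theorem~\ref{main}. It shows that the numerical content of the general sequence \eqref{general} is a consequence of our argument.

\medskip\noindent
{\bf 4.1.}~Let $\xi$ have $k+1\ge2$ parts, the last being $s$. Put $\xi^-=(\xi_1,\dots,\xi_{k-1},\xi_k-s)$, and let $\xi^+$ be the decreasing rearrangement of $(\xi_1,\dots,\xi_{k-1},\xi_k+1,s-1)$. This extends the notation of Proposition~\ref{cut}.

\begin{Proposition}\label{rec}
We have $\ch V(\xi)=\ch V(\xi^+)+q^{ks}\ch V(\xi^-)$.
\end{Proposition}

\begin{proof}
We use induction on $k$. If $\xi_1=\xi_k$, the identity follows from \eqref{ses}. Otherwise $k\ge2$, both $\xi^+$ and $\xi^-$ have first part $m=\xi_1$, and deleting that part gives $(\bar\xi)^\pm$. By induction and the linear independence of Demazure characters,
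\[
[V(\bar\xi):D(m,r-m)]_q=[V((\bar\xi)^+):D(m,r-m)]_q+q^{(k-1)s}[V((\bar\xi)^-):D(m,r-m)]_q.
\]
Multiply by $q^{(|\xi|-r)/2}$ and apply \eqref{mult} to each term, using $|\xi^+|=|\xi|$ and $|\xi^-|=|\xi|-2s$. This gives the desired identity for all level $m$ multiplicities, and hence for the characters.
\end{proof}

A similar induction, for Hall--Littlewood polynomials in two variables, appears in \cite[Theorem~3.1]{B}, where it is attributed to Warnaar.

\medskip\noindent
{\bf 4.2.}~Fix $m$, and take as vertices the partitions with parts at most $m$. From each vertex $\xi$ which is not of the form $\xi(m,r)$, draw an edge of weight $1$ to $\xi^+$ and an edge of weight $q^{ks}$ to $\xi^-$. For such $\xi$ we have $\xi_k<m$, so $\xi^\pm$ are vertices, and they precede $\xi$ in the order of Subsection~3.7. Iterating Proposition~\ref{rec} shows that $[V(\xi):D(m,r)]_q$ is the sum, over all directed paths from $\xi$ to $\xi(m,r)$, of the product of the edge weights. This is the path formula of \cite[Section~4]{CSSW}, where the vertices are encoded by triples of integers.

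\end{document}
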